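\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ns}{n^{\rm split}}
\newcommand{\dep}{\operatorname{dep}}
\allowdisplaybreaks

\begin{document}

\title{On the optimality of universal inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal inference turns a likelihood ratio into a finite-sample valid test by splitting the data and applying Markov's inequality. The resulting loss of power has so far been determined one model at a time. We show that, for a well-chosen estimator in the numerator, the loss can be bounded without any assumption on the alternative. For a simple null hypothesis, every test with $n$ observations and error probabilities $\alpha\le\beta\le1/3$ is matched by a split likelihood ratio test with $O(n+\log(1/\beta))$ observations, where the implied constant is absolute. Universal inference therefore attains the minimax detection rate against every class of alternatives. We prove the same rate optimality for compact analytic null families under a local integrability condition, with singularities allowed. This covers tests for the number of components of a Gaussian mixture in any dimension. Lower bounds show that the maximization over the null does have a cost: $s$ Gaussian nuisance parameters act like a change of the level from $\alpha$ to $\alpha e^{-s}$.
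\end{abstract}

{\bf Keywords:} $E$-value, minimax testing, mixture model, sample splitting, singularity, universal inference.

\section{Introduction}\label{sec:intro}

Deciding how many components a mixture has is a classical problem for which the usual large-sample theory of tests breaks down. It is also a main motivation for universal inference, which needs no such theory. This paper asks whether universal inference can compete with the best possible test, in mixture models and in general. We first recall the relevant work on likelihood ratio tests (Section~\ref{subsec:lrt}) and on universal inference (Section~\ref{subsec:ui}), and then describe our answer (Section~\ref{subsec:opt}).

\subsection{Likelihood ratio tests}\label{subsec:lrt}

At singular points of a model, the likelihood ratio statistic need not have a chi-squared limit \citep{Drton09}. For mixtures with compact parameter space, its limit is a functional of a Gaussian process that depends on the true distribution \citep{DG99}. Without compactness it may diverge. \citet{Hartigan85} observed this when testing $\cN(0,1)$ within the model
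\begin{equation}\label{eq:contam}
(1-\pi)\,\cN(0,1)+\pi\,\cN(t,1),\qquad \pi\in[0,1],\ t\in\R,
\end{equation}
and \citet{LS04} found the limit law after centering by $\log\log n$. In this model the likelihood ratio test (LRT) has trivial power against contiguous alternatives \citep{AGM06}, and it detects small shifts $\pi t$ at the rate $(n^{-1}\log\log n)^{1/2}$ \citep{HS05}. If the component variances are free as well, the likelihood is unbounded and the LRT does not exist.

\subsection{Universal inference}\label{subsec:ui}

The split likelihood ratio test (SLRT) of \citet{WRB20} fits a density on one part of the data. On the other part, it compares the likelihood of that density with the maximal likelihood under the null, and it rejects if the ratio is at least $1/\alpha$. The level is at most $\alpha$ for every sample size, null hypothesis and estimator. \citet{WRB20} left open how close to optimal the method is outside a few special cases.

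In the Gaussian location model, \citet{Dunn23} showed that universal confidence sets are within a constant factor of the classical ones in size. \citet{SD22}, \citet{TD22} and \citet{Takatsu25} showed that the test can nevertheless be very conservative, especially in high dimensions or with nuisance parameters. See \citet{RW24} for a survey.

Our starting point is the analysis of the irregular model \eqref{eq:contam} by \citet{ShiDrton24}. They proved that the SLRT based on the maximum likelihood estimator (MLE) has the same detection rate as the LRT. They asked for results on heteroscedastic mixtures, several components and higher dimensions.

\subsection{Optimality of universal inference}\label{subsec:opt}

We compare the SLRT with all tests, and we use the freedom to choose the estimator. Let $n^*$ be the number of observations that the best test needs to meet given error bounds, and let $\ns$ be the number that the best SLRT needs. In the first three results below, the set of alternatives is arbitrary and the constants do not depend on it.
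\begin{enumerate}[(i)]
\item For every simple null, $\ns\le C\{n^*+\log(1/\beta)\}$ with an absolute constant $C$ (Theorem~\ref{thm:simple}). This includes problems in which testing needs far fewer observations than estimation.
\item For a large class of finite-dimensional composite nulls, singular or not, $\ns\le Cn^*$ at fixed error probabilities (Theorem~\ref{thm:lip} and Lemma~\ref{lem:analytic}). For any null with finite bracketing entropy, the ratio is at most that entropy times a logarithmic factor (Theorem~\ref{thm:entropy}).
\item Consequently, the SLRT is rate-optimal for compact nulls of $K$-component Gaussian mixtures in $\R^d$ that are homoscedastic or have positive weights. For the remaining compact heteroscedastic nulls it loses at most a squared logarithm (Theorem~\ref{thm:mix}).
\item The dependence on the null cannot be removed. We determine the cost of Gaussian nuisance parameters up to absolute constants (Theorem~\ref{thm:nuisance}). We also show that $\ns/n^*$ is unbounded when \eqref{eq:contam} is the null hypothesis (Theorem~\ref{thm:unbounded}).
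\end{enumerate}

\paragraph*{Related work.}
Tests that learn a function on one half of the data and average it over the other are known to be minimax rate-optimal, or nearly so, for several particular classes of alternatives \citep{KR24,GHP23}. Those tests have their own critical values. We are not aware of an earlier result for arbitrary alternatives. The closest in spirit is due to \citet{KvM25}, who show that the Doob martingale of a test is an anytime-valid test with the same terminal power; see also \citet{RRLK20}. That construction changes its bet after every observation, whereas the SLRT must commit to one density.

\paragraph*{Sources of the techniques.}
Averaging sequential predictors into one density is the progressive mixture rule \citep{Barron87,YB99}. It works in expectation but may fail with constant probability \citep{Audibert07}. Taking midpoints is a known remedy, and Lemma~\ref{lem:convert} is close to the argument of \citet{HZC23}. Counting the observations that must be changed to alter a decision, as in Lemma~\ref{lem:depth}, is a device from differential privacy \citep{DL09}. Our selection rule for composite nulls is a variant of the star algorithm of \citet{Audibert07}. Lemma~\ref{lem:union} combines the reverse information projection \citep{Li99,LRR25} with the scenario argument of \citet{CC05}. Lemma~\ref{lem:analytic} follows the algebraic view of singular models in \citet{Watanabe09}; related bounds for location mixtures are due to \citet{GvH14} and \citet{DWYZ23}.

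\subsection{Outline of the paper}

Section~\ref{sec:background} defines the SLRT and the two sample complexities. Sections~\ref{sec:simple} and~\ref{sec:composite} treat simple and composite nulls. Section~\ref{sec:mix} applies the results to Gaussian mixtures, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:discussion} discusses what remains open.

\paragraph*{Notations.}
We write $Qf=\int f\,{\rm d}Q$, and $\P_Q$ and $\E_Q$ refer to independent observations from $Q$. For a function $g$ and a sample $D$, we put $g(D)=\prod_{x\in D}g(x)$, counting repeated values with multiplicity. The Hellinger distance $h\in[0,1]$ is given by $h^2(p,p')=1-\int\sqrt{pp'}$.

\section{Background on the split likelihood ratio test}\label{sec:background}

All distributions have densities with respect to a $\sigma$-finite measure $\nu$ on a space $\cX$. We identify a distribution $P$ with a fixed finite version $p$ of its density, and we assume that suprema of likelihoods are measurable. Given two sets $\cP$ and $\cQ$ of distributions and an i.i.d.\ sample, we test
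\[
H_0:\ \text{the sampling distribution is in }\cP
\qquad\text{against}\qquad
H_1:\ \text{it is in }\cQ .
\]
Split the sample into $D_0$ and $D_1$, of sizes $n_0$ and $n_1$. An \emph{estimator} is any probability density $\widehat q$ that depends measurably on $D_1$; it need not lie in $\cP\cup\cQ$. The SLRT at level $\alpha$ rejects when
\begin{equation}\label{eq:T}
T:=\frac{\widehat q(D_0)}{\sup_{p\in\cP}p(D_0)}\ \ge\ \frac1\alpha ,
\end{equation}
where $T=\infty$ if the denominator vanishes. We always use the universal threshold $1/\alpha$.

\begin{proposition}[\citealp{WRB20}]\label{prop:valid}
For every estimator and every $P\in\cP$, it holds that $\E_P[T\mid D_1]\le1$. Hence the SLRT has level $\alpha$.
\end{proposition}

Let $n^*(\cP,\cQ;\alpha,\beta)$ be the least $n\ge1$ for which some randomized test $\varphi:\cX^n\to[0,1]$ has level $\alpha$ on $\cP$ and power at least $1-\beta$ on $\cQ$. Let $\ns(\cP,\cQ;\alpha,\beta)$ be the least $n_0+n_1$ for which the test \eqref{eq:T}, with some estimator, has power at least $1-\beta$ on $\cQ$. Then $n^*\le\ns$. We omit arguments that are clear from the context, and we assume throughout that $0<\alpha,\beta\le1/3$.

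We will use the standard majority vote bound
\begin{equation}\label{eq:vote}
n^*(\alpha^j,\beta^j)\le 20j\,n^*(\alpha,\beta),\qquad j=1,2,\dots.
\end{equation}
To see it, run a test on $20j$ disjoint blocks and reject if at least half of the runs reject. By Chernoff's bound, an error probability $\delta\le1/3$ becomes at most $\{4\delta(1-\delta)\}^{10j}\le\delta^j$. We will also use
\begin{equation}\label{eq:cosh}
\frac{y^2}{4+2|y|}\le 2\log\cosh\frac y2\le|y|,\qquad y\in\R,
\end{equation}
which follows by integrating $z/(1+z)\le\tanh z\le1$ over $0\le z\le|y|/2$.

\section{Power analysis I: simple null hypotheses}\label{sec:simple}

In this section $\cP=\{P\}$, as in the problem studied by \citet{ShiDrton24}. Nothing is assumed about $P$ or about the alternatives.

\begin{theorem}\label{thm:simple}
Let $\alpha\le\beta$, and let $\varphi$ be a level $\alpha$ test of $P$ based on $n$ observations. For every integer $N\ge8000n+100\log(1/\beta)$, there is an estimator such that the level $\alpha$ SLRT with $n_0=n_1=N$ has power at least $1-\beta$ at every distribution at which $\varphi$ has power at least $1-\beta$. Consequently, for every set $\cQ$,
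\[
n^*(P,\cQ;\alpha,\beta)\ \le\ \ns(P,\cQ;\alpha,\beta)\ \le\ 16000\,n^*(P,\cQ;\alpha,\beta)+202\log(1/\beta).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $L=100\log(1/\alpha)$ and $k=\lceil60\log(2/\beta)\rceil$, so that $3\le k\le100\log(1/\beta)\le L$. Let $\psi$ be the majority vote in \eqref{eq:vote} with $j=200$. It uses $m=4000n$ observations and has level $e^{-2L}$. If $\varphi$ has power at least $1-\beta$ at $Q$, then $\E_Q(1-\psi)\le\beta^{200}$.

Since $N\ge2m+k$, Lemma~\ref{lem:core} below supplies a function $\widehat f$, and we take $\widehat q=p\widehat f$. Then $T\ge\widehat f(D_0)$. As $L/8\ge\log(1/\alpha)$,
\[
\P_Q(T<1/\alpha)\le2^k\beta^{200}+e^{-k/60}\le\beta^{100}+\beta/2\le\beta .\qedhere
\]
\end{proof}

\begin{remark}
Every minimax detection rate for a simple null is thus attained by an SLRT. For example, $O(1+\sqrt d/\epsilon^2)$ observations suffice to test $\cN(0,I_d)$ against $\{\cN(\theta,I_d):\|\theta\|\ge\epsilon\}$, although estimating $\theta$ to accuracy $\epsilon$ takes order $d/\epsilon^2$ observations. For the null $\cN(0,I_d)$, the alternatives may also be mixtures with any number of components and unrestricted means and covariances.

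The theorem is informative even in model \eqref{eq:contam}. With the MLE, the power of the SLRT tends to zero whenever $t$ and $\sqrt n\,\pi t$ converge \citep[Theorem~4.2]{ShiDrton24}. Taking $\varphi$ to be the two-sided $z$-test gives an SLRT whose power is eventually at least $1-\beta$, provided the limit of $\sqrt n\,|\pi t|$ exceeds a constant.
\end{remark}

\begin{remark}
The term $\log(1/\beta)$ is necessary. Let $P$ be uniform on $\{1,\dots,M\}$ with $M\ge3/\alpha$, and let $\cQ$ consist of the uniform laws on two points. Looking for a tie shows that $n^*\le3$ for all $\beta$. Now let $\widehat q$ be the value of any estimator at $D_1=(1,\dots,1)$, and pick $b\ne1$ with $\widehat q(b)\le1/(M-1)$. Under the uniform law on $\{1,b\}$, this $D_1$ and $D_0=(b,\dots,b)$ occur together with probability $2^{-n_0-n_1}$. In that case $T\le e<1/\alpha$ if $n_0<M$. Hence $\ns\ge\min\{M,\log_2(1/\beta)\}$.
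\end{remark}

The next lemma turns a test into a density. Its proof first replaces the test by a statistic that no single observation can change much, and then averages the bets of the Doob martingale of that statistic.

\begin{lemma}\label{lem:core}
Let $k$ be an integer with $3\le k\le L$. Let $\psi$ be a test on $m$ observations with $\E_P\psi\le e^{-2L}$, and let $n_0=n_1=N\ge2m+k$. There is a function $\widehat f$ on $\cX$, computed from $D_1$, such that $P\widehat f=1$, $1/2\le\widehat f\le e^{L/k}$, and for every $Q$,
\[
\P_Q\big\{\log\widehat f(D_0)<L/8\big\}\le2^k\,\E_Q(1-\psi)+e^{-k/60}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\dep$ be the function from Lemma~\ref{lem:depth}. Put $\kappa=L/k\ge1$ and
\[
W=Z^{-1}\exp\{\kappa\min(\dep,k)\},
\]
where $Z$ is chosen so that $\E_PW=1$. By Lemma~\ref{lem:depth}(ii), $Z\le1+e^{-L}e^L=2$. By Lemma~\ref{lem:depth}(i), $W$ satisfies the hypothesis of Lemma~\ref{lem:convert}, and we take the function $\widehat f$ given there.

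If $\dep(D_1)\ge k$, then $\log W(D_1)\ge L-\log2\ge3L/4$. If in addition $\log\widehat f(D_0)<L/8$, then $W(D_1)/\widehat f(D_0)^2>e^{L/2}$. By Lemma~\ref{lem:convert} and Markov's inequality, this has probability at most $e^{-\lambda L/2}\le e^{-k/60}$, because $\lambda\ge1/(30\kappa)$. Lemma~\ref{lem:depth}(iii) bounds the probability that $\dep(D_1)<k$.
\end{proof}

\begin{lemma}\label{lem:depth}
In the setting of Lemma~\ref{lem:core}, there is a measurable function $\dep:\cX^N\to\{0,\dots,N\}$ with the following properties:
\begin{enumerate}[(i)]
\item changing one coordinate changes $\dep$ by at most $1$;
\item $\P_P(\dep>0)\le e^{-L}$;
\item $\P_Q(\dep<k)\le2^k\,\E_Q(1-\psi)$ for every $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
Let $I$ be a uniformly random ordered $m$-tuple of distinct elements of $\{1,\dots,N\}$. For $J\subseteq\{1,\dots,N\}$ and $x\in\cX^N$, define
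\[
U_J(x)=\E_I\big[\psi(x_I)\one\{I\cap J=\emptyset\}\big],
\qquad
\dep(x)=\min\{|J|:U_J(x)\le e^{-L}\}.
\]
The minimum exists because $U_{\{1,\dots,N\}}=0$.

(i) If $x$ and $x'$ differ only in coordinate $i$, then $U_{J\cup\{i\}}(x')=U_{J\cup\{i\}}(x)\le U_J(x)$.

(ii) Apply Markov's inequality to $U_\emptyset$, whose mean under $P$ is at most $e^{-2L}$.

(iii) Suppose that $|J|\le k-1$ and $U_J(x)\le e^{-L}$. Since $N\ge2m+k$, the tuple $I$ avoids $J$ with probability $\prod_{i=0}^{|J|-1}\{1-m/(N-i)\}\ge2^{1-k}$. Therefore
\[
\E_I[1-\psi(x_I)]\ge2^{1-k}-e^{-L}\ge2^{-k}.
\]
The left-hand side does not involve $J$, and its mean under $Q$ is $\E_Q(1-\psi)$. Markov's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:convert}
Let $n_0=n_1=N$, and let $W:\cX^N\to(0,\infty)$ be measurable with $\E_PW=1$. Suppose that changing one coordinate changes $\log W$ by at most $\kappa$, and put $\lambda=1/(20+10\kappa)$. There is a function $\widehat f$, computed from $D_1$, such that $P\widehat f=1$, $1/2\le\widehat f\le e^\kappa$, and for every $Q$,
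\[
\E_Q\Big[\big\{W(D_1)/\widehat f(D_0)^2\big\}^{\lambda}\Big]\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
Write $D_1=(X_1,\dots,X_N)$ and $W_t(x_1,\dots,x_t)=\int W(x_1,\dots,x_t,y)\,P^{N-t}({\rm d}y)$, so that $W_0=1$ and $W_N=W$. Define
\begin{equation}\label{eq:fhat}
f_t(x)=\frac{W_t(X_1,\dots,X_{t-1},x)}{W_{t-1}(X_1,\dots,X_{t-1})},
\qquad
\widehat f=\frac1N\sum_{t=1}^N\frac{1+f_t}2 .
\end{equation}
Then $Pf_t=1$, $|\log f_t|\le\kappa$ and $\prod_tf_t(X_t)=W(D_1)$. This gives the first two assertions.

We claim that
\begin{equation}\label{eq:key}
\Big(\frac{1+e^y}2\Big)^{-2\lambda}+e^{\lambda y}\le2\qquad\text{for }|y|\le\kappa .
\end{equation}
Put $u=\lambda y$ and $v=2\lambda\log\cosh(y/2)$. By \eqref{eq:cosh} and the choice of $\lambda$, we have $5u^2\le v\le|u|\le1/10$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the left-hand side of \eqref{eq:key} is
\[
e^{-u-v}+e^u\le2-v+(u+v)^2+u^2\le2-v+5u^2\le2 .
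\]

Let $A=\sum_t(Qf_t^\lambda-1)$. Convexity of $z\mapsto z^{-2\lambda}$ and \eqref{eq:key} give $Q\widehat f^{-2\lambda}\le1-A/N$, so that $\E_Q[\widehat f(D_0)^{-2\lambda}\mid D_1]\le e^{-A}$. The expectation in the lemma is therefore at most
\[
\E_Q\prod_{t=1}^N\Big\{f_t(X_t)^\lambda\exp\big(1-Qf_t^\lambda\big)\Big\}.
\]
Given $X_1,\dots,X_{t-1}$, the $t$-th factor has mean $ze^{1-z}\le1$, where $z=Qf_t^\lambda$. This completes the proof.
\end{proof}

\section{Power analysis II: composite null hypotheses}\label{sec:composite}

For a composite null, the estimator must beat a null density that is fitted to $D_0$ itself. The amount of overfitting depends on the alternative, which is arbitrary and may have heavy tails. We will nevertheless compare the SLRT with the hardest \emph{simple} subproblem, whose complexity is
\[
n^\circ=n^\circ(\cP,\cQ):=\sup_{P\in\cP}n^*(P,\cQ;1/3,1/3)\ \le\ n^*(\cP,\cQ;\alpha,\beta).
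\]
We assume that $n^\circ<\infty$, since otherwise no test exists.

Call a set $\cP$ of positive densities a \emph{Lipschitz family} if there are $B<\infty$ and a measurable function $F\ge1$ such that
\begin{itemize}
\item[(L1)] every ball in the metric space $(\cP,h)$ can be covered by $B$ balls of half the radius;
\item[(L2)] $p\le\{1+h(p,p')F\}\,p'$ pointwise and $\int F^5p\,{\rm d}\nu\le B$, for all $p,p'\in\cP$.
\end{itemize}
These conditions involve no parametrization. In particular, they require neither identifiability nor a nonsingular Fisher information. We verify them for analytic models in Section~\ref{sec:mix}. They will be used together with the following maximal inequality.

\begin{proposition}[Corollary~19.35 in \citealp{vdV98}]\label{prop:maximal}
Let $\mathcal F$ be a finite class of functions with an envelope of $L^2(Q)$-norm at most $\rho$. Let $N_{[\,]}(\epsilon)$ be its $L^2(Q)$-bracketing number. For an absolute constant $C$,
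\[
\E_Q\max_{f\in\mathcal F}\Big|\sum_{i=1}^N\{f(X_i)-Qf\}\Big|\le C\sqrt N\int_0^\rho\sqrt{1+\log N_{[\,]}(\epsilon)}\,{\rm d}\epsilon .
\]
\end{proposition}

The two main results of this section are as follows.

\begin{theorem}\label{thm:lip}
Let $\cP$ be a finite union of Lipschitz families. There is a constant $C=C(\cP,\beta)$ with the following property. For every $\alpha$, every set $\cQ$ and every integer $N\ge C\log(1/\alpha)\,n^\circ$, some level $\alpha$ SLRT with $n_0=N$, $n_1\le CN$ and an everywhere positive estimator has power at least $1-\beta$ on $\cQ$. In particular, $\ns/n^*$ is bounded uniformly in $\cQ$.
\end{theorem}

\begin{theorem}\label{thm:entropy}
Let $u_1,\dots,u_M\ge0$ satisfy $\int u_j\,{\rm d}\nu\le1+1/N$, and suppose that every $p\in\cP$ is bounded above by some $u_j$. Put $S=\int\max_ju_j\,{\rm d}\nu$. There is an absolute constant $C$ such that, if
\[
N\ge C\big\{\log(1/\alpha)+\log(1+NS)\log(M/\beta)\big\}\,n^\circ ,
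\]
then some level $\alpha$ SLRT with $n_0=N$ and $n_1=2N$ has power at least $1-\beta$ on $\cQ$.
\end{theorem}

The two proofs share a construction. The estimation sample consists of two blocks of size $N$, which we denote by $D_1$ and $D_1'$.

\emph{The block $D_1$ selects two candidates.} Let $\ell_0$ and $\ell_1$ be log-likelihoods on a finite set of candidates, computed from $D_0$ and $D_1$. Let $\widehat p$ maximize $\ell_1$, and let $J(p)\ge0$ be a measure of the distance from $p$ to $\widehat p$. The functions $\ell_0$, $\ell_1$ and $J$ are specified in each proof. Put
\begin{equation}\label{eq:select}
a(p)=\ell_1(\widehat p)-\ell_1(p),\qquad
\Gamma=\max\{J(p):a(p)\le J(p)\},\qquad
\xi(p)=\ell_0(p)-\ell_0(\widehat p)+a(p),
\end{equation}
and let $\widetilde p$ attain the maximum that defines $\Gamma$. By construction,
\begin{equation}\label{eq:Jbound}
J(p)\le\max\{\Gamma,a(p)\}\qquad\text{for every candidate }p .
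\end{equation}
If $\Gamma$ is large, a midpoint of $\widehat p$ and $\widetilde p$ will beat the whole null. If $\Gamma$ is small, $\widehat p$ will nearly maximize the null likelihood on $D_0$, and it is enough to beat $\widehat p$.

\emph{The block $D_1'$ improves on $\widehat p$.} Let $P\in\cP$, let $k\ge60\log(4/\beta)$ be an integer, and suppose that $N\ge81kn^\circ$. Apply \eqref{eq:vote} with $j=2k$, and then Lemma~\ref{lem:core} with $L=k$. This gives a function $\widehat f_p$, computed from $D_1'$, such that
\begin{equation}\label{eq:boost}
P\widehat f_p=1,\qquad \tfrac12\le\widehat f_p\le e,\qquad
\sup_{Q\in\cQ}\P_Q\big\{\log\widehat f_p(D_0)<k/8\big\}\le2e^{-k/60}\le\beta/2 .
\end{equation}
By independence, \eqref{eq:boost} still holds when $p$ is chosen from a finite set on the basis of $D_1$.

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
In Steps 1--4, $\cP$ is a single Lipschitz family. A constant $\gamma\ge1$, depending only on $B$ and $\beta$, is fixed in Step~2. Put
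\[
c=eB\gamma+\gamma/2+1,\qquad
\Gamma_0=5\{c+\log(1/\alpha)\},\qquad
k=\big\lceil16\{c+\log(1/\alpha)\}+60\log(4/\beta)\big\rceil .
\]
Take $C$ so large that $N\ge\max\{81kn^\circ,\gamma^2,(16/\beta)^2\}$.

\emph{Step 1: the estimator.} The candidates form a finite $N^{-2}$-net $\cP_N$ of $(\cP,h)$. Apply \eqref{eq:select} with
\[
A=\{x:F(x)^4\le N\},\qquad \ell_i(p)=\sum_{x\in D_i}\one_A(x)\log p(x),\qquad J(p)=Nh^2(p,\widehat p).
\]
Define
\[
g=\begin{cases}e^{\Gamma/N}\sqrt{\widehat p\,\widetilde p}&\text{if }\Gamma\ge\Gamma_0,\\[1mm] \widehat p\,\widehat f_{\widehat p}&\text{if }\Gamma<\Gamma_0,\end{cases}
\qquad
\omega=1+\frac{\gamma F^5}N,
\qquad
\widehat q=\frac{g\omega}{\int g\omega\,{\rm d}\nu}.
\]
The factor $\omega$ will compensate for the overfitting caused by heavy tails. In the first case $\Gamma/N=h^2(\widehat p,\widetilde p)$, so $\int g=e^{h^2}(1-h^2)\le1$. In the second case $\int g=1$. In both cases $\int gF^5\le eB$, and hence
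\begin{equation}\label{eq:norm}
N\log\int g\omega\,{\rm d}\nu\le eB\gamma .
\end{equation}

\emph{Step 2: fluctuations of the likelihood.} Fix $Q\in\cQ$, and put $\sigma^2=1+Q(F^2\one_A)$ and $R=\gamma\sigma^2/8$. By (L2), $|\log p-\log p'|\le h(p,p')F$. Let $p^*$ maximize $Q\{\one_A\log(p/p_0)\}$ over $p\in\cP_N$, where $p_0\in\cP$ is arbitrary. Set
\[
Z_i(p)=\ell_i(p)-\ell_i(p^*)-NQ\{\one_A\log(p/p^*)\},\qquad i=0,1.
\]
The functions $\one_A\log(p/p^*)$ with $h(p,p^*)\le r$ have the envelope $rF\one_A$. By (L1), they are covered by $B^j$ brackets of $L^2(Q)$-size at most $2^{1-j}r\sigma$, for each integer $j\ge0$. Proposition~\ref{prop:maximal} yields
\[
\E_Q\max_{p\in\cP_N:\,h(p,p^*)\le r}|Z_i(p)|\le C_B\sqrt N\,r\sigma ,
\]
where $C_B$ depends only on $B$. If $j\ge0$ is the least integer with $Nh^2(p,p^*)\le4^jR$, then $Nh^2(p,p^*)+R\ge4^{j-1}R$. By Markov's inequality, the event
\begin{equation}\label{eq:good}
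|Z_i(p)|\le\{Nh^2(p,p^*)+R\}/60\qquad\text{for all }p\in\cP_N\text{ and }i=0,1
\end{equation}
thus fails with probability at most
\[
2\sum_{j\ge0}\frac{60\,C_B\,\sigma\,2^j\sqrt R}{4^{j-1}R}=960\,C_B\sqrt{8/\gamma}.
\]
Choose $\gamma$ so that this is at most $\beta/4$.

Suppose that \eqref{eq:good} holds. The choice of $p^*$ gives $a(p^*)\le Z_1(\widehat p)\le\{J(p^*)+R\}/60$. Together with \eqref{eq:Jbound}, this implies $J(p^*)\le\Gamma+R$. Moreover, $\xi(p)=(Z_0-Z_1)(p)-(Z_0-Z_1)(\widehat p)$ and $Nh^2(p,p^*)\le2J(p)+2J(p^*)$. Therefore
\[
|\xi(p)|\le\frac{2J(p)+3J(p^*)+2R}{30}\le\frac{J(p)+\Gamma}{10}+R ,
\]
which is the hypothesis of Lemma~\ref{lem:star}.

\emph{Step 3: the gain from $\omega$.} Outside $A$ we have $\omega\ge1+F$. By (L2), both $\widehat p\,\omega$ and $\sqrt{\widehat p\,\widetilde p}\,\omega$ are at least $\sup_{p\in\cP}p$ there. On $A$ we have $\gamma F^2/N\le1$, so $\log\omega\ge\gamma F^2/(2N)$.

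The average of $F^2\one_A$ over $D_0$ has mean $\sigma^2-1$ and variance at most $\sigma^2/\sqrt N$. By Chebyshev's inequality, it is at least $\sigma^2/2-1$ except with probability $4/\sqrt N\le\beta/4$. In that case
\begin{equation}\label{eq:gain}
\sum_{x\in D_0}\one_A(x)\log\omega(x)\ge2R-\gamma/2 .
\end{equation}

\emph{Step 4: the power.} With probability at least $1-\beta$, the events \eqref{eq:good}, \eqref{eq:gain} and $\log\widehat f_{\widehat p}(D_0)\ge k/8$ all hold. By (L2), also $\sup_{\cP}\ell_0\le\max_{\cP_N}\ell_0+1$. We combine these facts with \eqref{eq:norm}, Step~3 and Lemma~\ref{lem:star}. If $\Gamma\ge\Gamma_0$, then
\[
\log T\ge2R-c+\Gamma+\frac{\ell_0(\widehat p)+\ell_0(\widetilde p)}2-\max_{\cP_N}\ell_0\ge\frac\Gamma5-c\ge\log\frac1\alpha .
\]
If $\Gamma<\Gamma_0$, then
\[
\log T\ge2R-c+\frac k8+\ell_0(\widehat p)-\max_{\cP_N}\ell_0\ge\frac k8-\frac{\Gamma_0}5-c\ge\log\frac1\alpha .
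\]
In both cases, the gain $2R$ absorbs every term that depends on $\sigma^2$.

\emph{Step 5: finite unions.} By induction, it suffices to treat $\cP=\cP_1\cup\cP_2$ when the theorem holds for $\cP_1$ and $\cP_2$. Put $m=\lceil2/\beta\rceil$ and $\delta=\beta/\{8(m+1)\}$. Since $n^\circ(\cP_j,\cQ)\le n^\circ(\cP,\cQ)$, for large enough $C$ there are positive estimators $\widehat q_j$ whose SLRTs of $\cP_j$ at level $\alpha\delta$ have power at least $1-\delta$ on $\cQ$. Apply Lemma~\ref{lem:union} conditionally on $\widehat q_1$ and $\widehat q_2$, using $mN$ further observations. The type~II error is at most $4(m+1)\delta+1/(m+1)\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We may discard every $u_j$ that bounds no null density. Choose $p_j\in\cP$ with $p_j\le u_j$. Put $\bar u=\max_ju_j$ and $v_j=u_j+\bar u/(NS)$, so that $\int v_j\le1+2/N$. Let $r_j=v_j/\bar u$, with $r_j=1$ where $\bar u=0$. The functions $y_{jl}=\log(r_j/r_l)$ are bounded in absolute value by $\Lambda=\log(1+NS)\ge\log2$. Define
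\[
\ell_i(j)=\sum_{x\in D_i}\log r_j(x),\qquad J_i(j,l)=\sum_{x\in D_i}\log\cosh\frac{y_{jl}(x)}2,\qquad i=0,1 .
\]
Apply \eqref{eq:select} to the candidates $1,\dots,M$, writing $\widehat\jmath$ and $\widetilde\jmath$ for the selected indices and taking $J(j)=J_1(j,\widehat\jmath)$.

Fix $Q\in\cQ$ and a pair $(j,l)$, and let $\bar J=\E_QJ_1(j,l)$. Consider the four sums $\ell_i(j)-\ell_i(l)$ and $J_i(j,l)$, $i=0,1$. By \eqref{eq:cosh}, each has summands bounded by $\Lambda$ and variance at most $(8+4\Lambda)\bar J$. Let $R=C_0\Lambda\log(16M^2/\beta)$ for a large absolute constant $C_0$. By Bernstein's inequality and a union bound, with probability at least $1-\beta/2$ all these sums, for all pairs, lie within $\bar J/30+R/3$ of their means.

On this event $\bar J\le\frac{30}{29}\{J_1(j,l)+R/3\}$. Corresponding sums over $D_0$ and $D_1$ then differ by at most $J_1(j,l)/10+R$. Hence Lemma~\ref{lem:star} applies, and $J_0(\widetilde\jmath,\widehat\jmath)\ge9\Gamma/10-R$. Now put
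\[
\Gamma_0=10\{\log(1/\alpha)+5R/2+2\},\qquad
k=\big\lceil8\{\log(1/\alpha)+\Gamma_0/5+R+6\}+60\log(4/\beta)\big\rceil .
\]
For large enough $C$ we have $N\ge81kn^\circ$. We may assume that $\bar u>0$ on $D_0$, since otherwise $T=\infty$.

If $\Gamma\ge\Gamma_0$, let $\widehat q$ be proportional to $(v_{\widehat\jmath}+v_{\widetilde\jmath})/2$. Then
\[
\log T\ge J_0(\widetilde\jmath,\widehat\jmath)+\frac{\ell_0(\widehat\jmath)+\ell_0(\widetilde\jmath)}2-\max_j\ell_0(j)-2\ge\frac\Gamma{10}-\frac{5R}2-2\ge\log\frac1\alpha .
\]
If $\Gamma<\Gamma_0$, let $\widehat q$ be proportional to $v_{\widehat\jmath}\,\widehat f_{p_{\widehat\jmath}}$, whose integral is at most $1+2e/N$. By \eqref{eq:boost}, outside a further event of probability $\beta/2$, we have $\log T\ge k/8-\Gamma_0/5-R-6\ge\log(1/\alpha)$.
\end{proof}

\begin{remark}
These constructions do not need a valid test of the composite null as input. They use only tests that are calibrated at a single null distribution, and such tests can be obtained from any statistic by simulation. The output is valid on all of $\cP$. By Proposition~\ref{prop:valid}, errors in the calibration affect only the power.
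\end{remark}

It remains to prove the two lemmas used above. The first is deterministic.

\begin{lemma}\label{lem:star}
In the notation of \eqref{eq:select}, suppose that $|\xi(p)|\le\{J(p)+\Gamma\}/10+R$ for every candidate $p$. Then
\[
\ell_0(\widehat p)-\max_p\ell_0(p)\ge-\frac\Gamma5-R
\qquad\text{and}\qquad
\frac{\ell_0(\widehat p)+\ell_0(\widetilde p)}2-\max_p\ell_0(p)\ge-\frac{4\Gamma}5-\frac{3R}2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
By \eqref{eq:Jbound}, every candidate satisfies
\[
\ell_0(p)-\ell_0(\widehat p)=\xi(p)-a(p)\le\{a(p)+2\Gamma\}/10+R-a(p)\le\Gamma/5+R .
\]
This is the first claim. Since $a(\widetilde p)\le J(\widetilde p)=\Gamma$, we also have $\ell_0(\widetilde p)-\ell_0(\widehat p)\ge-6\Gamma/5-R$. Adding half of this inequality to the first claim gives the second.
\end{proof}

\begin{lemma}\label{lem:union}
Let $\cP=\cP_1\cup\cP_2$, let $q_1,q_2$ be positive densities, and put $g_w=(1-w)q_1+wq_2$. Let $n_0=N$ and $0<\delta<1$. There is a weight $\widehat w\in[0,1]$, computed from $mN$ observations independent of $D_0$, such that for every $Q$,
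\[
\P_Q\Big\{g_{\widehat w}(D_0)<\alpha^{-1}\sup_{p\in\cP}p(D_0)\Big\}\le(m+1)(\epsilon_1+\epsilon_2+2\delta)+\frac1{m+1},
\]
where $\epsilon_j=\P_Q\{q_j(D_0)<(\alpha\delta)^{-1}\sup_{p\in\cP_j}p(D_0)\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
For a sample $D$ of size $N$, let $I(D)=\{w\in[0,1]:g_w(D)\ge\alpha^{-1}\sup_{\cP}p(D)\}$. This is a closed interval, because $\log g_w(D)$ is continuous and concave in $w$. Let $l(D)$ be its left endpoint, with $l(D)=0$ if it is empty. Divide the $mN$ observations into blocks $V_1,\dots,V_m$ and set $\widehat w=\max_bl(V_b)$.

We first find $w^*$ with $Q(q_j/g_{w^*})\le1$ for $j=1,2$. The function $s(w)=Q\{(q_2-q_1)/g_w\}$ is finite and continuous on $(0,1)$, and
\[
Q(q_1/g_w)=1-w\,s(w),\qquad Q(q_2/g_w)=1+(1-w)\,s(w).
\]
If $s$ has a zero, we take it as $w^*$. Otherwise $s$ has constant sign, and by Fatou's lemma we may take $w^*=0$ if $s<0$ and $w^*=1$ if $s>0$.

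By Markov's inequality, $g_{w^*}(D_0)<\delta q_j(D_0)$ has probability at most $\delta$. Hence $w^*\notin I(D_0)$ has probability at most $\epsilon_1+\epsilon_2+2\delta$, and the same holds for each $V_b$. If all $m+1$ intervals contain $w^*$, then $\widehat w\le w^*$, and so $\widehat w\in I(D_0)$ unless $l(D_0)>\max_bl(V_b)$. By exchangeability, the last event has probability at most $1/(m+1)$.
\end{proof}

\section{Gaussian mixture models}\label{sec:mix}

We now test whether the data come from a mixture
\[
p_\theta(x)=\sum_{j=1}^K\pi_j\,\phi(x;\mu_j,\Sigma_j),\qquad x\in\R^d,\quad\theta=(\pi_j,\mu_j,\Sigma_j)_{j=1}^K\in\Theta ,
\]
where $\phi$ is the normal density. Here $\Theta$ is any compact set of parameters with weights in the probability simplex and positive definite covariance matrices. Components may coincide. The alternatives remain unrestricted; they may, for instance, be heteroscedastic mixtures with unbounded means and any number of components.

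\begin{theorem}\label{thm:mix}
In each of the following cases, there is $C=C(\cP,\alpha,\beta)$ such that the stated bound holds for every set $\cQ$.
\begin{enumerate}[(i)]
\item Let $\cP=\{p_\theta:\theta\in\Theta\}$. If $\Sigma_1=\dots=\Sigma_K$ throughout $\Theta$, or if all weights are positive throughout $\Theta$, then $\ns\le Cn^*$.
\item If $\cP=\{p_\theta:\theta\in\Theta\}$ with no further condition, then $\ns\le Cn^*\log^2(2n^*)$.
\item If $\cP=\{\cN(t,1):t\in\R\}$, then $\ns\le Cn^*$.
\end{enumerate}
\end{theorem}

The null in (iii) is that of the homogeneity problem with two unknown means, which \citet{ShiDrton24} examined by simulation.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
(i) Fix $\theta_0\in\Theta$ and $\eta>0$. Each $\log\phi(x;\mu_j,\Sigma_j)$ is a quadratic polynomial in $x$ whose coefficients extend holomorphically to a complex neighborhood of $\theta_0$. On a small enough complex ball, it differs from its value at $\theta_0$ by at most $\eta(1+\|x\|^2)$ in modulus.

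If all weights of $\theta_0$ are positive, then $p_{\theta_0}$ is within a constant factor of the sum of its component densities, and nearby weights are bounded below. If the covariances are equal, then each component density at $\theta_0$ is within a factor $e^{O(1+\|x\|)}$ of $p_{\theta_0}$. In either case, the bounds required in Lemma~\ref{lem:analytic} below hold with
\[
G(x)=C_\eta\,p_{\theta_0}(x)\,e^{2\eta\|x\|^2},\qquad g(x)=C_\eta^{-1}\,p_{\theta_0}(x)\,e^{-2\eta\|x\|^2}
\]
for some constant $C_\eta$. The function $G^6/g^5=C_\eta^{11}p_{\theta_0}e^{22\eta\|x\|^2}$ is integrable for small $\eta$. Lemma~\ref{lem:analytic} and Theorem~\ref{thm:lip} give the claim.

(ii) By compactness, there is an integrable $G$ with $p_\theta\le G$ and $|p_\theta-p_{\theta'}|\le\|\theta-\theta'\|G$ on $\Theta$. Put $\delta=1/(N\int G)$, take a minimal $\delta$-net $\theta_1,\dots,\theta_M$ of $\Theta$, and let $u_j=p_{\theta_j}+\delta G$. Then $\log M=O(\log 2N)$ and $S=O(1)$. The condition of Theorem~\ref{thm:entropy} therefore holds for some $N=O\{n^\circ\log^2(2n^\circ)\}$.

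(iii) Let $c$ be an integer nearest to the median of a pilot sample of size $N$. Let $\cP_1$ consist of the null distributions with $|t-c|\le15$, and let $\cP_2$ consist of the rest. By the proof of (i), Theorem~\ref{thm:lip} applies to $\cP_1$. By translation, its constant does not depend on $c$.

For $\cP_2$ we use the density $q_2(x)=e^{-|x-c|}/2$. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability tending to one uniformly in $Q$, at least a quarter of $D_0$ lies on each side of the pilot median. On this event, let $|t-c|>15$, and let $s^2$ be the average of $(x-t)^2$ over $D_0$. Then $s\ge(|t-c|-1)/2\ge7$, and the average of $|x-c|$ over $D_0$ is at most $s+|t-c|\le3s+1$. Thus
\[
\frac1N\sum_{x\in D_0}\log\frac{q_2(x)}{\phi(x;t,1)}\ge\frac{s^2}2-3s-1\ge1 .
\]
So for any fixed $\delta$, once $N$ exceeds a constant, $q_2$ rejects $\cP_2$ at level $\alpha\delta$ with probability at least $1-\delta$. We conclude as in Step~5 of the proof of Theorem~\ref{thm:lip}, conditioning also on $c$. This is possible because the bound in Lemma~\ref{lem:union} is linear in $\epsilon_1$ and $\epsilon_2$.
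\end{proof}

\begin{remark}
With $K=1$, part (i) covers every compact family of nondegenerate Gaussian distributions. Compact factor analysis models, including their singular points, are one example.
\end{remark}

The following lemma shows that singularities are no obstacle to (L1) and (L2). It is not specific to mixtures.

\begin{lemma}\label{lem:analytic}
Let $\{p_\theta:\theta\in\Theta\}$ be a family of densities with $\Theta\subset\R^s$ compact. Suppose that each $\theta_0\in\Theta$ is the center of an open ball $U\subset\mathbb C^s$ on which $\theta\mapsto p_\theta(x)$ has an extension $p_z(x)$ that is holomorphic in $z$ and measurable in $x$. Suppose also that there are measurable functions $0<g\le G<\infty$, depending on $\theta_0$, with
\[
|p_z|\le G\ \text{ for }z\in U,\qquad p_\theta\ge g\ \text{ for }\theta\in U\cap\Theta,\qquad\int G^6g^{-5}\,{\rm d}\nu<\infty .
\]
Then, after a $\nu$-null set is removed from $\cX$, the family is a finite union of Lipschitz families.
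\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
By compactness, it suffices to treat a neighborhood of one point $\theta_0$. For $u$ in the real Banach space $L^1(G\,{\rm d}\nu)$, the function
\[
f_u(z,z')=\int u\,(p_z-p_{z'})\,{\rm d}\nu
\]
is holomorphic on $U\times U$ and bounded by $2\|u\|$. The ring of holomorphic germs at $(\theta_0,\theta_0)$ is Noetherian \citep[Chap.~6]{Hormander90}. Hence the ideal generated by all the $f_u$ is generated by finitely many of them, say $f_{u_1},\dots,f_{u_t}$. Put $\rho=\max_i|f_{u_i}|$.

Let $U_j$ be the set of points of $U$ within distance $1/j$ of $\theta_0$. The sets
\[
E_j=\{u:|f_u|\le j\rho\text{ on }U_j\times U_j\},\qquad j=1,2,\dots,
\]
are closed, convex and symmetric, and they cover $L^1(G\,{\rm d}\nu)$. By Baire's theorem, some $E_j$ contains a ball around the origin. Fix this $j$, and let $\theta,\theta'\in U_j\cap\Theta$ and $\Delta=p_\theta-p_{\theta'}$. By duality, there is a constant $C_1$ such that
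\[
\|\Delta/G\|_\infty=\sup_{\|u\|\le1}|f_u(\theta,\theta')|\le C_1\,\rho(\theta,\theta').
\]

Choose bounded functions $\widetilde u_i$ with $\|u_i-\widetilde u_i\|\le1/(2C_1)$, and let $\tau(\theta)=(\int\widetilde u_ip_\theta\,{\rm d}\nu)_{i=1}^t\in\R^t$. Then $\rho(\theta,\theta')\le\|\tau(\theta)-\tau(\theta')\|+\|\Delta/G\|_\infty/(2C_1)$. This gives the first inequality in
\begin{equation}\label{eq:chain}
\|\Delta/G\|_\infty\ \lesssim\ \|\tau(\theta)-\tau(\theta')\|\ \lesssim\ \int|\Delta|\,{\rm d}\nu\ \lesssim\ h(p_\theta,p_{\theta'})\ \lesssim\ \|\Delta/G\|_\infty ,
\end{equation}
where the implied constants do not depend on $\theta$ and $\theta'$. The second inequality holds because the $\widetilde u_i$ are bounded, and the third is standard. The last follows from $h^2\le\int\Delta^2/g$ and $\int G^2/g<\infty$.

By \eqref{eq:chain}, the family $\{p_\theta:\theta\in U_j\cap\Theta\}$ with the metric $h$ is bi-Lipschitz equivalent to a subset of $\R^t$. This implies (L1). Also by \eqref{eq:chain}, there is $C_2\ge1$ with $|\Delta|\le C_2\,h(p_\theta,p_{\theta'})\,G$ almost everywhere. Outside one null set, this holds for a countable dense set of pairs $(\theta,\theta')$, and hence for all pairs by continuity. Thus (L2) holds with $F=C_2G/g$, because $\int F^5p_\theta\le C_2^5\int G^6g^{-5}$.
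\end{proof}

\section{Lower bounds}\label{sec:lower}

The constant in Theorem~\ref{thm:simple} is absolute, whereas those in Section~\ref{sec:composite} depend on the null. We show that no choice of estimator or splitting ratio removes this dependence.

First we add $s\ge1$ nuisance parameters to an arbitrary problem with a simple null:
\[
\cP_s=\{P\otimes\cN(\theta,I_s):\theta\in\R^s\},\qquad
\cQ_s=\{Q\otimes\cN(\theta,I_s):Q\in\cQ,\ \theta\in\R^s\}.
\]
The Gaussian coordinates can be ignored or simulated, so $n^*(\cP_s,\cQ_s;\alpha,\beta)=n^*(P,\cQ;\alpha,\beta)$. For the SLRT with the MLE, \citet{TD22} and \citet{SD22} showed that nuisance parameters reduce power. The next theorem gives the order of the loss for the best estimator.

\begin{theorem}\label{thm:nuisance}
There is an absolute constant $C$ such that, for all $P$, $\cQ$, $s$ and $\alpha$,
\[
C^{-1}\,n^*(P,\cQ;\alpha e^{-s},1/4)\ \le\ \ns(\cP_s,\cQ_s;\alpha,1/4)\ \le\ C\,n^*(P,\cQ;\alpha e^{-s},1/4).
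\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nuisance}]
Let $\bar Y_i$ be the mean of the Gaussian coordinates in $D_i$.

For the upper bound, let $p\widehat f$ be the estimator from the proof of Theorem~\ref{thm:simple} with error probabilities $\alpha e^{-8s}$ and $1/8$. By \eqref{eq:vote} with $j=8$, we may take $N$ to be an absolute multiple of $n^*(P,\cQ;\alpha e^{-s},1/4)$. Use the estimator $p\widehat f\otimes\cN(\bar Y_1,I_s)$. Then
\[
\log T\ge\log\widehat f(D_0)-N\|\bar Y_0-\bar Y_1\|^2/2 .
\]
The first term is at least $\log(1/\alpha)+8s$ with probability at least $7/8$. The subtracted term is $\chi^2_s$-distributed, so it is at most $8s$ with probability at least $7/8$.

For the lower bound, consider any SLRT with power at least $3/4$ on $\cQ_s$. Let $T_0$ be the statistic \eqref{eq:T} with the same estimator and the simple null $P\otimes\cN(0,I_s)$. Then $T_0=Te^{V/2}$, where $V=n_0\|\bar Y_0\|^2$. When $\theta=0$, $V$ is $\chi^2_s$-distributed, and Chernoff's bound gives
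\[
\P(V<s/400)\le(e/400)^{s/2}<1/12 .
\]
Simulate the Gaussian coordinates with $\theta=0$, and reject if $T_0\ge e^{s/800}/\alpha$. This is a test of $P$ with level $\alpha e^{-s/800}$ and power at least $2/3$ on $\cQ$. Now apply \eqref{eq:vote} with $j=800$.
\end{proof}

\begin{remark}
For $P=\cN(0,1)$ and $\cQ=\{\cN(\epsilon,1)\}$ with $0<\epsilon\le1$, the theorem shows that $\ns/n^*$ has order $1+s/\log(1/\alpha)$.
\end{remark}

Our last result concerns model \eqref{eq:contam}. As an alternative it costs only a constant factor, by Theorem~\ref{thm:simple}. As a null hypothesis it has an unbounded cost, so compactness cannot be dropped from Theorem~\ref{thm:mix}(i).

\begin{theorem}\label{thm:unbounded}
Let $\cP$ be the model \eqref{eq:contam}, and let $\cQ_\epsilon=\{\cN(0,1-\epsilon)\}$. For fixed $\alpha$ and $\beta$, as $\epsilon\downarrow0$,
\[
\epsilon^2\,n^*(\cP,\cQ_\epsilon)=O(1)\qquad\text{and}\qquad\epsilon^2\,\ns(\cP,\cQ_\epsilon)\to\infty .
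\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Under the null and given the component labels, $\sum_{i=1}^n(X_i-\bar X)^2$ has a noncentral $\chi^2_{n-1}$ distribution. It is therefore stochastically at least $\chi^2_{n-1}$. Under the alternative it is distributed as $(1-\epsilon)\chi^2_{n-1}$. Rejecting for small values proves the first claim.

Suppose that the second claim fails. Along some sequence $\epsilon\downarrow0$, there are then SLRTs with $n_0+n_1=O(\epsilon^{-2})$ and power at least $2/3$. Passing to a subsequence, we may assume that $n_0$ is bounded or tends to infinity.

If $n_0$ is bounded, the laws of $D_0$ under $\cN(0,1-\epsilon)$ and $\cN(0,1)$ merge in total variation. Proposition~\ref{prop:valid} holds for every value of $D_1$, so the power is at most $\alpha+o(1)$.

If $n_0\to\infty$, write $T=T_0e^{-\lambda_{n_0}/2}$. Here $T_0$ is the statistic \eqref{eq:T} for the simple null $\cN(0,1)$, and $\lambda_{n_0}$ is the ordinary likelihood ratio statistic on $D_0$ for testing $\cN(0,1)$ within \eqref{eq:contam}. Under $\cN(0,1)$, $T_0$ has mean at most one and $\lambda_{n_0}\to\infty$ in probability \citep{Hartigan85,LS04}. Hence $T\to0$ in probability. The likelihood ratio of the whole sample under $\cN(0,1-\epsilon)$ against $\cN(0,1)$ has second moment $(1-\epsilon^2)^{-(n_0+n_1)/2}=O(1)$. By the Cauchy--Schwarz inequality, the power tends to zero.

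Both cases contradict the assumed power.
\end{proof}

\section{Discussion}\label{sec:discussion}

The SLRT differs from an optimal test in three ways: it splits the data, it takes its threshold from Markov's inequality, and it maximizes the null likelihood. At any fixed power, the first two together cost only a constant factor in sample size, and this factor is the same for all simple nulls and all alternatives. The third has a cost that depends on the null and is bounded for the analytic families of Section~\ref{sec:mix}. The equality of detection rates found by \citet{ShiDrton24} thus has a counterpart in great generality, provided the estimator is designed for testing.

The results have limits. Our constants are large and not optimized, so they do not give sharp thresholds such as the one that Shi and Drton obtained for the MLE. The estimator \eqref{eq:fhat} is explicit, but we make no claim that it can be computed efficiently. Theorem~\ref{thm:simple} assumes $\alpha\le\beta$. For $\beta<\alpha$, it can be combined with \eqref{eq:vote} at the cost of a further factor of order $\log(1/\beta)/\log(1/\alpha)$, and we do not know whether this factor is needed. We also do not know the exact cost for heteroscedastic nulls whose weights may vanish, where Theorem~\ref{thm:mix}(ii) leaves a squared logarithm.

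\end{document}
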